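# Short Proofs of the Vanishing and Reduction Theorems in Chiral Equivariant Cohomology

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Lian, Linshaw and Song proved that chiral equivariant cohomology is purely classical for locally free actions, and for the spaces $G/T$ with $G$ semisimple. They derived both results from a reduction theorem for tori. We show that a connection determines an automorphism of the chiral Weil model, and that one formula for this automorphism yields both the locally free theorem and the reduction theorem. The theorem on $G/T$ follows independently from a single cubic vertex operator.

**Contents**

1. Introduction
2. The Chiral Weil Model
3. Locally Free Actions and $T$-Reduction
4. Quotient Spaces and Linear Representations

## 1. Introduction

Throughout, $G$ and $H$ are compact connected Lie groups, $T$ is a torus, and $\mathfrak g,\mathfrak h,\mathfrak t$ are their complexified Lie algebras.

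In [4], Lian and Linshaw used the chiral de Rham complex $\mathcal Q(M)$ of [7] to construct a vertex algebra $\mathbf H_G(\mathcal Q(M))$ whose weight zero part is $H_G(M)$. In [5], Lian, Linshaw and Song extended the theory to $\mathfrak{sg}[t]$ algebras $\mathcal A$, such as the subalgebra $\mathcal Q'(M)$ generated by differential forms. Their main theorem is that the positive weight part $\mathbf H_G(\mathcal A)_+$ vanishes for locally free actions, and for $G/T$ when $G$ is semisimple.

In [5], both cases rest on a reduction theorem. Its proof uses the small chiral Weil model, the chiral Mathai–Quillen isomorphism, a Clifford module decomposition and a Koszul filtration. The locally free case is then reduced to semisimple groups, where a Virasoro class is shown to vanish. The case of $G/T$ also needs a descent theorem for $\mathcal Q'$ and an element constructed by four successive corrections.

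In section 4.1 of [6], the same authors replaced the Virasoro class by a vanishing criterion valid for every $G$. Together with the auxiliary weight one operators of Lemma 5.6 of [5], this gives a short proof of the locally free case, but not of the reduction theorem. Section 5 of [6] treats all homogeneous spaces, in about seven pages. In [8], Okumura developed the chiral Cartan model for chiral $W^*$-modules.

### *1.1. Outline of main results*

The terminology is recalled in section 2.

**Theorem 1.1.** *We have $\mathbf H_G(\mathcal A)_+=0$ in each of the following cases.*

*(a) $\mathcal A$ is a chiral free half $O(\mathfrak{sg})$ TVA. This includes $\mathcal Q(M)$ and $\mathcal Q'(M)$ for every locally free action.*

*(b) $G$ is semisimple, $\mathcal A=\mathcal Q(M)$ or $\mathcal Q'(M)$, and no isotropy algebra of $M$ contains a nonzero ideal of $\mathfrak g$. This includes $M=G/T$.*

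*(c) $\mathcal A=\mathcal Q(V)$ for a faithful finite dimensional representation $V$ of $G$.*

**Theorem 1.2.** *Let $\mathcal A$ be a $T$ chiral free $(\mathfrak{sg}\oplus\mathfrak{st})[t]$ algebra. Then the inclusion*
$$(\mathcal W(\mathfrak g)\otimes\mathcal A_{T\text{-}bas})_{G\text{-}bas}\hookrightarrow(\mathcal W(\mathfrak t)\otimes\mathcal W(\mathfrak g)\otimes\mathcal A)_{G\times T\text{-}bas}$$
*induces an isomorphism $\mathbf H_G(\mathcal A_{T\text{-}bas})\cong\mathbf H_{G\times T}(\mathcal A)$.*

In the numbering of [5], part (a) is Theorem 6.3, part (b) contains Corollaries 6.13 and 6.14, part (c) contains Theorem 4.22, and Theorem 1.2 is Theorem 6.1.

In section 3, we deduce both (a) and Theorem 1.2 from formula (3.1). The group is not split into factors, and no Cartan model, filtration argument or Virasoro class is used. The formula also shows that the larger complex in Theorem 1.2 is isomorphic to the smaller one tensored with a Koszul complex.

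In section 4, we prove (b) and (c). The criterion used there comes from [5][6], and we include its proof. Our contribution is to satisfy it by one term, defined directly on $M$, so that reduction, descent and successive corrections are all unnecessary.

We also recover Theorems 5.14 and 6.10 and Corollary 6.11 of [5]. The other results of [5], on functoriality, descent, fixed points and conformal structures, are neither used nor reproved.

### *1.2. Notation*

We write $a(n)b=a\circ_nb$, $ab=a(-1)b$ and $abc=a(bc)$. The subspace of degree $p$ and weight $m$ is $\mathcal A^p[m]$, and all weights are nonnegative. Elements $a,b$ *commute* if $a(n)b=0$ for all $n\ge0$. We use the commutator and skew-symmetry formulas
$$[a(m),b(n)]=\sum_{k\ge0}\binom mk(a(k)b)(m+n-k),\qquad a(0)b=-(-1)^{|a||b|}\sum_{k\ge0}\frac{(-\partial)^k}{k!}\,b(k)a.$$
By the first formula, $a(0)$ is a derivation of all circle products.

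We choose a basis $\xi_i$ of $\mathfrak g$ with dual basis $\xi_i'$, and write $\xi=\xi^i\xi_i$. Repeated indices are summed. The vector field generated by $\xi$ is $X_\xi$.

## 2. The Chiral Weil Model

### *2.1. Definitions*

An *$O(\mathfrak{sg})$ algebra* is a degree-weight graded differential vertex algebra (DVA) $\mathcal A'$ with mutually commuting elements $\iota_\xi\in\mathcal A'^{-1}[1]$, linear in $\xi\in\mathfrak g$, such that $L_\xi=d\iota_\xi$ satisfies $L_\xi(n)\iota_\eta=\delta_{n,0}\,\iota_{[\xi,\eta]}$ for $n\ge0$. As in sections 5 and 6 of [5], our *$\mathfrak{sg}[t]$ algebras* are graded subDVAs $\mathcal A\subset\mathcal A'$ stable under the $\iota_\xi(n)$, $n\ge0$. An element is *horizontal* if it commutes with all $\iota_\xi$, and *basic* if it also commutes with all $L_\xi$. The identity $L_\xi(n)=[d,\iota_\xi(n)]$ shows that
$$\text{if $z$ and $dz$ are horizontal, then $z$ is basic.}\tag{2.1}$$

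The algebra $\mathcal A$ is a *half $O(\mathfrak{sg})$ TVA* if there is a horizontal $g\in\mathcal A'^{-1}[2]$ whose nonnegative modes preserve $\mathcal A$, such that $dg$ is a conformal structure for which the $\iota_\xi$ are primary. In particular, $(dg)(1)$ is the weight operator.

The algebra $\mathcal A$ is *chiral free* if it has a *connection*. This is a family $\theta^i\in\mathcal A^1[0]$ such that $\iota_\xi(0)\theta^i=\xi^i$ and $\xi_i\otimes\theta^i$ is $\mathfrak g$ invariant. We keep the standing assumption of [5] that one can average over the group. Thus a connection for one factor of $G\times H$ may be taken invariant under the other.

For a $G$ manifold $M$, take $\mathcal A'=\mathcal Q(M)$, whose weight zero part is $\Omega(M)$. The structure is given in local coordinates by
$$\iota_\xi=X_\xi^a\,\iota_a,\qquad g=\iota_a\,\partial x^a,$$
where $\iota_a$ is the odd generator conjugate to $dx^a$ [4][7]. The nonnegative modes of these elements send forms into $\mathcal Q'$, so they preserve $\mathcal Q'$ by the commutator formula. Hence $\mathcal Q(M)$ and $\mathcal Q'(M)$ are half $O(\mathfrak{sg})$ TVAs. If the action is locally free, ordinary connection forms [2] make them chiral free.

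The semi-infinite Weil algebra $\mathcal W=\mathcal W(\mathfrak g)$ is the $bc\beta\gamma$ system with generators $b_i,c^i,\beta_i,\gamma^i$, of degrees $-1,1,-2,2$ and weights $1,0,1,0$, with $b_i(0)c^j=\beta_i(0)\gamma^j=\delta_i^j$. Put $b^\xi=\xi^ib_i$ and $\beta^\xi=\xi^i\beta_i$, and let
$$\Theta_{\mathcal E}^\xi=b^{[\xi,\xi_i]}c^i,\qquad\Theta_{\mathcal S}^\xi=-\beta^{[\xi,\xi_i]}\gamma^i.$$
The differential is the zeroth mode of $(\Theta_{\mathcal S}^{\xi_i}+\frac12\Theta_{\mathcal E}^{\xi_i})c^i+\gamma^ib_i$. Wick's theorem gives the standard formulas (see section 5 of [4])
$$db^\xi=\Theta_{\mathcal E}^\xi+\Theta_{\mathcal S}^\xi,\qquad d\beta^\xi=-b^\xi+\beta^{[\xi_i,\xi]}c^i,\qquad d(\beta_i\partial c^i)=\beta_i\partial\gamma^i-b_i\partial c^i.\tag{2.2}$$
The last element is the conformal structure of $\mathcal W$. On the generators, $(db^\xi)(0)$ is the (co)adjoint action, and $(db^\xi)(n)$ vanishes for $n>0$.

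Put
$$\mathcal C=\mathcal W\otimes\mathcal A\ \subset\ \mathcal C'=\mathcal W\otimes\mathcal A',\qquad I_\xi=b^\xi+\iota_\xi,\qquad\Lambda_\xi=dI_\xi.$$
In $\mathcal C'$, the words horizontal and basic refer to $I_\xi$ and $\Lambda_\xi$. By definition, $\mathbf H_G(\mathcal A)=H(\mathcal C_{bas},d)$. For a half $O(\mathfrak{sg})$ TVA we set
$$\hat g=\beta_i\partial c^i+g.$$
Then $\hat g(1)$ preserves $\mathcal C$, and $(d\hat g)(1)$ is the weight operator. However, $\hat g$ is not horizontal, because
$$I_\xi(n)(\beta_i\partial c^i)=\delta_{n,1}\,\beta^\xi,\qquad n\ge0.\tag{2.3}$$

### *2.2. Two elementary lemmas*

The first lemma is the usual contracting homotopy argument, as in [5][6]. The second is the classical Mathai–Quillen–Kalkman map [2][3], which we need only in weight zero.

**Lemma 2.1.** *Suppose $h\in\mathcal C'$ is odd and horizontal, $h(1)$ preserves $\mathcal C$, and $(dh)(1)$ is the weight operator. Then $\mathbf H_G(\mathcal A)_+=0$.*

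Proof: Let $x\in\mathcal C_{bas}$ be closed of weight $m>0$. Then $z=\frac1mh(1)x$ is a horizontal element of $\mathcal C$, and $dz=\frac1m(dh)(1)x=x$. By (2.1), $z$ is basic. $\square$

**Lemma 2.2.** *For $\omega\in\mathcal A[0]$, put $\bar\omega=e^{-E}\omega$, where $E=c^i(-1)\iota_{\xi_i}(0)$. The map $\omega\mapsto\bar\omega$ is $\mathfrak g$ equivariant, $\bar\omega$ is horizontal, and*
$$b^\xi(0)\bar\omega=-\overline{\iota_\xi(0)\omega}.\tag{2.4}$$
*If $\mathcal A$ is an $H$ chiral free $(\mathfrak{sg}\oplus\mathfrak{sh})[t]$ algebra, then $(\mathcal W(\mathfrak g)\otimes\mathcal A)_{G\text{-}bas}$ is an $H$ chiral free $\mathfrak{sh}[t]$ algebra.*

Proof: The operator $E$ is nilpotent, commutes with $\Lambda_\xi(0)$ and $\iota_\xi(0)$, and satisfies $[b^\xi(0),E]=\iota_\xi(0)$. This gives equivariance and (2.4), and hence $I_\xi(0)\bar\omega=0$. The positive modes of $I_\xi$ and $\Lambda_\xi$ kill $\bar\omega$ because it has weight zero.

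For $\eta\in\mathfrak h$, the modes of $\iota_\eta$ and $L_\eta$ supercommute with $E$ and with the modes of $I_\xi$ and $\Lambda_\xi$. Also $\bar1=1$. So if $\theta$ is a $G$ invariant $H$ connection, then $\bar\theta$ is a $G$ basic $H$ connection. $\square$

## 3. Locally Free Actions and $T$-Reduction

### *3.1. The automorphism of a connection*

Cartan's classical theorem on locally free actions [1] compares the universal connection $c$ with a given connection $\theta$. In the chiral setting, the translation $c\mapsto c+\theta$ is generated by the zeroth mode of $d(\beta_i\theta^i)$. A finite dimensional analogue of this exact element occurs in Stora's integral formula for Cartan's theorem, equation (3.12) of [9].

**Theorem 3.1.** *Let $\theta$ be a connection on an $\mathfrak{sg}[t]$ algebra $\mathcal A$. Put $y=\beta_i\theta^i$ and $N=(dy)(0)$. Then $\Psi=e^N$ is a degree and weight preserving DVA automorphism of $\mathcal C'$, with $\Psi\mathcal C=\mathcal C$ and*
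$$\Psi(b^\xi+\iota_\xi)=\iota_\xi+\beta^{[\xi_i,\xi]}c^i.\tag{3.1}$$

Proof: Since $dy$ is a closed element of $\mathcal C^0[1]$, the derivation $N$ commutes with $d$ and preserves degree, weight and $\mathcal C$. Since $dy=(d\beta_i)\theta^i+\beta_i\,d\theta^i$, it strictly lowers the degree of the factor $\mathcal W$. On $\mathcal C'[m]$ that degree is at least $-2m$. So $N$ is locally nilpotent, and $e^N$ is an automorphism with inverse $e^{-N}$.

By the definition of a connection, $I_\xi(n)y=\delta_{n,0}\,\beta^\xi$ and $\Lambda_\xi(n)y=0$ for $n\ge0$. Hence
$$I_\xi(n)\,dy=\Lambda_\xi(n)y-d\,I_\xi(n)y=-\delta_{n,0}\,d\beta^\xi.$$
Skew-symmetry now gives $NI_\xi=d\beta^\xi$. No $\gamma$ occurs in $dy$, so $N\beta^\xi=0$ and $N^2I_\xi=dN\beta^\xi=0$. Thus $\Psi I_\xi=I_\xi+d\beta^\xi$, which is (3.1) by (2.2). $\square$

### *3.2. Vanishing and reduction*

*Proof of Theorem 1.1(a):* The $\beta$'s and $c$'s all commute with one another, and $g$ commutes with $\iota_\xi$. So $\hat g=\beta_i\partial c^i+g$ commutes with the right side of (3.1). Therefore $h=\Psi^{-1}\hat g$ is horizontal. Since $h(1)=\Psi^{-1}\hat g(1)\Psi$ preserves $\mathcal C$, and $(dh)(1)=\Psi^{-1}(d\hat g)(1)\Psi$ is the weight operator, Lemma 2.1 applies. $\square$

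*Proof of Theorem 1.2:* Put $\mathcal B=(\mathcal W(\mathfrak g)\otimes\mathcal A)_{G\text{-}bas}$, which is $T$ chiral free by Lemma 2.2. The inclusion in question is
$$j:\mathcal B_{T\text{-}bas}\to(\mathcal W(\mathfrak t)\otimes\mathcal B)_{T\text{-}bas},\qquad a\mapsto1\otimes a.$$
Apply Theorem 3.1 to $T$ and $\mathcal B$. As $\mathfrak t$ is abelian, (3.1) reads $\Psi I_\eta=\iota_\eta$, and so $\Psi\Lambda_\eta=L_\eta$. We obtain an isomorphism of DVAs
$$\Psi:(\mathcal W(\mathfrak t)\otimes\mathcal B)_{T\text{-}bas}\ \xrightarrow{\ \sim\ }\ \mathcal W(\mathfrak t)\otimes\mathcal B_{T\text{-}bas}.$$
Here $\mathcal W(\mathfrak t)$ is the Koszul complex with $d\,\partial^kc=\partial^k\gamma$ and $d\,\partial^k\beta=-\partial^kb$. Its projection $\epsilon$ onto $\mathcal W(\mathfrak t)^0[0]=\mathbf C$ is therefore a quasi-isomorphism, and so is $(\epsilon\otimes1)\Psi$. Since $N$ strictly lowers the degree in $\mathcal W(\mathfrak t)$, we have $(\epsilon\otimes1)\Psi j=\mathrm{id}$. Hence $j$ is a quasi-isomorphism. $\square$

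### *3.3. The converse for tori*

In this subsection $G=T$, the basis $\xi_i$ is orthonormal, and $\mathbf q=\gamma^i\partial\gamma^i$, a basic cocycle of weight one. The following is Theorem 5.14 of [5].

**Theorem 3.2.** *The class of $\mathbf q$ in $\mathbf H_T(\mathcal Q'(M))$ is zero iff the action is locally free.*

Proof: One direction follows from Theorem 1.1(a). For the other, suppose that $\mathbf q=dx$ with $x\in\mathcal C^3[1]$ basic, and that the action is not locally free. We may assume that $X_{\xi_1}$ vanishes at a point $p$. Write $\beta,b,\iota$ for $\beta_1,b_1,\iota_{\xi_1}$. We have $[\beta(n),d]=b(n)$ and $b(n)x=-\iota(n)x$ for $n\ge0$, and $\beta(0)\beta(1)x\in\mathcal C^{-1}[0]=0$. Hence
$$1=\beta(0)\beta(1)\,dx=-\iota(0)\beta(1)x-\iota(1)\beta(0)x.$$
Locally, $\iota(0)$ in weight zero and $\iota(1)$ in weight one are the derivations which send $dx^a$, respectively $\partial\,dx^a$, to $X_{\xi_1}^a$ and kill the other generators. So the right side is a function vanishing at $p$, a contradiction. $\square$

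## 4. Quotient Spaces and Linear Representations

### *4.1. A cubic vertex operator*

We begin with the criterion from the proof of Theorem 6.10 of [5] and section 4.1 of [6].

**Lemma 4.1.** *Suppose $\alpha\in\mathcal C^{-2}[2]$ is horizontal and $\Lambda_\xi(n)\alpha=\delta_{n,1}\,\beta^\xi$ for $n\ge0$. Then $\beta_i\partial c^i-d\alpha$ is horizontal. If $\mathcal A$ is a half $O(\mathfrak{sg})$ TVA, then $\mathbf H_G(\mathcal A)_+=0$.*

Proof: We have $I_\xi(n)\,d\alpha=\Lambda_\xi(n)\alpha$, which agrees with (2.3). For the last assertion, apply Lemma 2.1 to $h=\hat g-d\alpha$. $\square$

Terms of the shapes $\beta bc$ and $\beta b\theta$ occur among the corrections in [5], and the construction in section 5 of [6] is of the same kind. The next lemma shows that such terms suffice on their own, and that they combine into one product.

**Lemma 4.2.** *Let $\phi^{ij}\in\mathcal A^1[0]$. Suppose that $\xi_i\otimes\xi_j\otimes\phi^{ij}$ is $\mathfrak g$ invariant and that*
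$$\iota_{[\xi_j,\xi]}(0)\,\phi^{ij}=\xi^i\qquad\text{for all }\xi\in\mathfrak g.\tag{4.1}$$
*Then $\alpha=\beta_i\,b_j\,\bar\phi^{ij}$ satisfies the hypotheses of Lemma 4.1.*

Proof: Each of the three factors is horizontal, so $\alpha$ is horizontal. Invariance gives $\Lambda_\xi(0)\alpha=0$. For $n\ge1$, the operator $\Lambda_\xi(n)$ kills the weight zero element $\bar\phi^{ij}$, so the commutator formula gives
$$\Lambda_\xi(n)\alpha=\beta^{[\xi,\xi_i]}(n-1)\,(b_j\bar\phi^{ij})+\beta_i(-1)\,b^{[\xi,\xi_j]}(n-1)\,\bar\phi^{ij}.\tag{4.2}$$
The first term is zero because no $\gamma$ occurs in $b_j\bar\phi^{ij}$. The second is zero for $n>1$ by weight. For $n=1$ it equals $\beta_i\xi^i=\beta^\xi$, by (2.4) and (4.1). $\square$

### *4.2. Vanishing theorems*

*Proof of Theorem 1.1(b):* In this proof we work with the real Lie algebra, still denoted by $\mathfrak g$. Consider the equivariant bundle map
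$$\sigma:M\times\mathfrak g\to\mathfrak g^*\otimes TM,\qquad\sigma(p,\xi)=\xi_j'\otimes X_{[\xi_j,\xi]}(p).$$
We claim that $\sigma$ is injective. If $\sigma(p,\xi)=0$, then $U=[\mathfrak g,\xi]$ lies in the isotropy algebra at $p$. Since $\mathrm{ad}\,\xi$ is semisimple, $\mathfrak g=U\oplus\ker\mathrm{ad}\,\xi$. Both summands normalize the subalgebra generated by $U$, so this subalgebra is an ideal. By hypothesis it is zero. Thus $\xi$ is central, and hence $\xi=0$.

With respect to invariant metrics, $\phi=(\sigma^*\sigma)^{-1}\sigma^*$ is a smooth equivariant left inverse of $\sigma$. Define one-forms $\phi^{ij}$ by $\phi(\xi_j'\otimes v)=\phi^{ij}(v)\,\xi_i$. The equation $\phi\sigma=\mathrm{id}$ is exactly (4.1), so Lemmas 4.2 and 4.1 apply.

A semisimple Lie algebra has no nonzero abelian ideal, so the hypothesis holds whenever all isotropy groups are abelian. This covers $G/T$. It also covers $P/T$ for any $G\times T$ manifold $P$ on which $G$ and $T$ separately act freely, because each isotropy group of $P/T$ then embeds in $T$. $\square$

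*Proof of Theorem 1.1(c):* Regard $V$ as a real representation, with basis $e_a$ and dual coordinates $x^a$. As $G$ is compact and $V$ is faithful, the trace form on $\mathfrak g$ is nondegenerate. Let $\eta^i$ be the basis dual to $\xi_i$ for this form. The generator $\iota_v\in\mathcal Q(V)$ of a constant vector field $v$ is horizontal, and $\Lambda_\xi(n)\iota_v=\delta_{n,0}\,\iota_{\xi v}$ for $n\ge0$. Hence
$$\alpha=\beta_i\,\iota_{\eta^ie_a}\,\overline{dx^a}$$
is horizontal and is killed by $\Lambda_\xi(0)$. For $n\ge1$, the calculation (4.2) becomes
$$\Lambda_\xi(n)\alpha=\beta_i(-1)\,\iota_{\xi\eta^ie_a}(n-1)\,\overline{dx^a}=\delta_{n,1}\,\mathrm{Tr}(\xi\eta^i)\,\beta_i=\delta_{n,1}\,\beta^\xi.$$
Now apply Lemma 4.1. $\square$

### *4.3. The class $\mathbf L$*

In this subsection $G$ is semisimple. We identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form $\kappa$, and take the $\xi_i$ orthonormal. Let $k=\Theta_{\mathcal S}^{\xi_i}b_i$, which is horizontal. The Virasoro class of Theorem 7.16 of [4] is represented by the basic element $\mathbf L=d(k+\beta_i\partial c^i)$ of $\mathcal W(\mathfrak g)$.

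The algebraic form of the theorem on $G/T$ is Theorem 6.10 of [5], together with its Corollary 6.11. We obtain both under fewer hypotheses.

**Theorem 4.3.** *If $\mathcal A$ is a $G$ chiral free $(\mathfrak{sg}\oplus\mathfrak{sh})[t]$ algebra, then $\mathbf L$ maps to zero in $\mathbf H_{G\times H}(\mathcal A)$. If moreover $H=T$ and $\mathcal A$ is a $T$ chiral free half $O(\mathfrak{sg}\oplus\mathfrak{st})$ TVA, then $\mathbf H_G(\mathcal A_{T\text{-}bas})_+=0$.*

Proof: We have $\mathbf H_{G\times H}(\mathcal A)=\mathbf H_G(\mathcal B)$, where $\mathcal B=(\mathcal W(\mathfrak h)\otimes\mathcal A)_{H\text{-}bas}$. By Lemma 2.2 with the two groups interchanged, $\mathcal B$ has a $G$ connection $\theta$. The elements $\phi^{ij}=\kappa([\xi_i,\xi_j],\xi_l)\,\theta^l$ form an invariant tensor, and they satisfy (4.1) because
$$\kappa([\xi_i,\xi_j],[\xi_j,\xi])=\mathrm{Tr}(\mathrm{ad}\,\xi_i\ \mathrm{ad}\,\xi)=\xi^i.$$
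By Lemmas 4.2 and 4.1, $z=k+\beta_i\partial c^i-d\alpha$ is horizontal. Since $dz=\mathbf L$, it is basic by (2.1). This proves the first assertion.

Under the additional hypotheses, Theorem 1.2 now gives $\mathbf L=dx$ for some odd $x\in(\mathcal W(\mathfrak g)\otimes\mathcal A_{T\text{-}bas})_{G\text{-}bas}$. Then $h=x-k+g$ is $G$ horizontal and $dh=d\hat g$. For $\eta\in\mathfrak t$ we have $[\iota_\eta(n),g(1)]=0$, and taking the bracket with $d$ gives $[L_\eta(n),g(1)]=n\,\iota_\eta(n)$. So $g(1)$ preserves $\mathcal A_{T\text{-}bas}$, and Lemma 2.1 applies to this algebra and $h$. $\square$

## References

[1] H. Cartan, La transgression dans un groupe de Lie et dans un espace fibré principal, Colloque de Topologie, C.B.R.M., Bruxelles (1950) 57–71.

[2] V. Guillemin and S. Sternberg, Supersymmetry and Equivariant de Rham Theory, Springer, 1999.

[3] J. Kalkman, BRST model for equivariant cohomology and representatives for the equivariant Thom class, Comm. Math. Phys. 153 (1993) 447–463.

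[4] B. Lian and A. Linshaw, Chiral equivariant cohomology I, Adv. Math. 209 (2007) 99–161.

[5] B. Lian, A. Linshaw and B. Song, Chiral equivariant cohomology II, Trans. Amer. Math. Soc. 360 (2008) 4739–4776; arXiv:math/0607223.

[6] B. Lian, A. Linshaw and B. Song, Chiral equivariant cohomology III, Amer. J. Math. 132 (2010) 1549–1590; arXiv:0705.0207.

[7] F. Malikov, V. Schechtman and A. Vaintrob, Chiral de Rham complex, Comm. Math. Phys. 204 (1999) 439–473.

[8] M. Okumura, Vertex algebras and the equivariant Lie algebroid cohomology, arXiv:1305.6439.

[9] R. Stora, Exercises in equivariant cohomology, arXiv:hep-th/9611114.
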